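# A short proof of global well-posedness in critical spaces for the Euler-alignment system with pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Miao, Tan and Xue proved that the compressible Euler system with singular velocity alignment of order $1<\alpha<2$ is globally well posed for small data in critical Besov spaces. We give a short, self-contained proof of their theorem, including uniqueness and propagation of regularity. One positive bilinear operator on the Fourier side controls the alignment term and all commutators. One energy estimate then gives uniform bounds, convergence of approximate solutions and uniqueness.

## 1. Introduction

Let $N\ge2$, $1<\alpha<2$, $\kappa>0$, $\gamma\ge1$ and $\Lambda=(-\Delta)^{1/2}$. We consider distributional solutions, with $\rho>0$, of

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\kappa\nabla\rho^\gamma=-\rho\big(\Lambda^\alpha(\rho u)-u\Lambda^\alpha\rho\big)
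\end{cases}\tag{1}
$$

on $\mathbb R_+\times\mathbb R^N$, with initial data $(\rho_0,u_0)$. Put
$$\beta=\alpha-1\in(0,1),\qquad s_*=N/2+1-\alpha>0 .$$

Normalize the Fourier transform so that $\widehat{fg}=\hat f*\hat g$. With $A_j=\{2^j\le|\xi|<2^{j+1}\}$, set
$$[\Phi]_s=\sum_{j\in\mathbb Z}\big\||\xi|^s\Phi\big\|_{L^2(A_j)},\qquad \|f\|_s=[\hat f]_s .$$
Let $B^s$ consist of the real tempered distributions with $\hat f\in L^1_{\rm loc}(\mathbb R^N)$ and $\|f\|_s<\infty$. For $s\le N/2$ this is the Banach space $\dot B^s_{2,1}$ in its usual realization. Larger $s$ only serve to measure additional regularity.

For a pair $U=(\sigma,u)$ of a scalar and a vector field, set
$$U^\sharp=(1+|\xi|^\beta)|\hat\sigma|+|\hat u|,\qquad \|U\|_{X^s}=[U^\sharp]_s .$$
Thus $X^s=(B^s\cap B^{s+\beta})\times B^s$ is the space $\widetilde B^{s,s+\alpha-1}\times\dot B^s_{2,1}$ of [1]. The Chemin–Lerner norms $\widetilde L^\infty$ are obtained by taking the supremum in time of each term before summing over $j$. A subscript $T$ refers to the time interval $[0,T]$. Finally, let
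$$Y_T=\{(\sigma,u)\in C_TX^{s_*}:\ u\in L^1_TB^{N/2+1}\}.$$

**Theorem** (Bai–Miao–Tan–Xue [1, Theorem 1.1]). *There is $\varepsilon=\varepsilon(N,\alpha,\kappa,\gamma)>0$ such that the following hold whenever $\|(\rho_0-1,u_0)\|_{X^{s_*}}<\varepsilon$.*

*(a) System (1) has a global solution with*
$$\inf\rho>0,\qquad(\rho-1,u)\in C_b([0,\infty);X^{s_*}),\qquad u\in L^1(\mathbb R_+;B^{N/2+1}).$$

*(b) For every $T$, it is the only solution with these data and $(\rho-1,u)\in Y_T$.*

*(c) If $s\ge s_*$ and $(\rho_0-1,u_0)\in X^s$, then $(\rho-1,u)\in\widetilde L^\infty(\mathbb R_+;X^s)$ and $u\in L^1(\mathbb R_+;B^{s+\alpha})$.*

### Previous work

The only proof I know is that of [1], which adapts Danchin's method for the compressible Navier–Stokes equations [2]. It uses paraproducts, several commutator lemmas, Li's Kato–Ponce inequalities [3], and different energies at low and high frequencies. It constructs a local solution by compactness, which requires an analysis of the tails of the nonlocal term, and then continues it.

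Related results concern other settings:

- small Sobolev data, on the torus or with damping [4], and on $\mathbb R^N$ [5, 6];
- local solutions for large smooth data [7];
- the pressureless system, with critical smallness and one extra derivative [8].

### What is new

The statement is that of [1]. The contribution is a proof with three simplifications.

1. **One majorant.** The alignment term, the term $\sigma\operatorname{div}u$ and the transport commutators are controlled by one positive operator $\Gamma$, through the mean value theorem. This replaces paralinearization, the Kato–Ponce inequalities and the commutator lemmas.
2. **One energy.** A single exact identity, with no adjustable parameter, applies at all frequencies and to the whole velocity field.
3. **No local theory and no compactness.** The Friedrichs approximations are global, and the estimate that proves uniqueness shows that they converge.

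We also check that $\varepsilon$ does not depend on $s$ in (c), a point not discussed in the arXiv version of [1].

Several ideas are borrowed. The spaces, the localized energy method and the estimate of differences one derivative lower come from [2]. The unknown $\sigma$ below is that of [1]. The energy is a fractional version of a functional in [9]. It is built on an effective velocity in the spirit of [10, 11], whose divergence is the linearization of the quantity $\partial_xu-\Lambda^\alpha\rho$ of [12, 13]. The convergence argument is of Bona–Smith type [14]. Bounding commutators through their symbols is classical, and is done for (1) in Sobolev spaces in [6].

No result of these papers is used below. The decay theorem of [1] is a separate result and is not treated here.

**Conventions.** Constants $C,c$ never depend on $T$, on the parameters $n,\delta$ below, or on the regularity index $s$. Constants $C_s$ may depend on $s$. We use freely that
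$$\|f\|_{L^\infty}\le\|\hat f\|_{L^1}\le C\|f\|_{N/2},\qquad \|f\|_r\le\|f\|_p+\|f\|_q\quad(p\le r\le q).$$
In particular, if $(\sigma,u)\in Y_T$ then $u\in L^1_TB^{N/2}\cap L^1_TW^{1,\infty}$.

## 2. Products and the change of unknown

The first two lemmas are standard (cf. [15, Chapter 2]). We include their proofs.

**Lemma 1.** *If $p,q\le N/2$ and $p+q>0$, then $[\Phi*\Psi]_{p+q-N/2}\le C_{p,q}[\Phi]_p[\Psi]_q$. The same holds for the $\widetilde L^\infty$ norms.*

*Proof.* Let $s=p+q-N/2>-N/2$. By the triangle inequality and symmetry, we may assume that $\Phi,\Psi$ are supported in $A_k,A_l$ with $k\le l$, and have unit $L^2$ norm. Young's inequality gives
$$\|\Phi*\Psi\|_{L^2}\le C2^{kN/2},\qquad \|\Phi*\Psi\|_{L^\infty}\le1 .$$
If $k\le l-2$, then $\Phi*\Psi$ is supported in $2^{l-1}\le|\xi|\le2^{l+2}$, and we use the first bound. Otherwise it is supported in $|\xi|\le2^{l+2}$, and we use the second, summing $2^{j(s+N/2)}$ over $j\le l+1$. In both cases
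$$[\Phi*\Psi]_s\le C_{p,q}2^{kN/2+ls}=C_{p,q}2^{kp+lq}\,2^{-(l-k)(N/2-p)}\le C_{p,q}2^{kp+lq}.$$
For $\widetilde L^\infty$, replace each Lebesgue norm by its supremum in time. ∎

Since $N\ge2$, we have $s_*-1=N/2-\alpha>-N/2$. Hence

$$[\Phi*\Psi]_s\le C[\Phi]_{N/2}[\Psi]_s\qquad\text{for } s\in\Sigma:=\{0,\ s_*-1,\ N/2-1,\ s_*,\ N/2\}.\tag{2}$$

This gives a meaning to all products in (1) when $(\rho-1,u)\in Y_T$.

**Lemma 2.** *Let $H$ be real analytic near $0$, with $H(0)=0$. There is $\delta_0\in(0,1)$, independent of $s$, such that $\|f\|_{N/2},\|g\|_{N/2}\le\delta_0$ implies*
$$\|H(f)\|_s\le C_s\|f\|_s\quad(s\ge0),\qquad \|H(f)-H(g)\|_s\le C\|f-g\|_s\quad(s\in\Sigma).$$
*The same holds for the $\widetilde L^\infty$ norms.*

*Proof.* For $s\ge0$ we have $|\xi_1+\dots+\xi_k|^s\le k^s\sum_i|\xi_i|^s$. So (2) at level $0$ gives
$$\|f^k\|_s\le k^{s+1}(C\delta_0)^{k-1}\|f\|_s .$$
For $s\in\Sigma$, (2) gives $\|f^k-g^k\|_s\le k(C\delta_0)^{k-1}\|f-g\|_s$. Take $C\delta_0$ smaller than the radius of convergence of $H$, and sum the power series. ∎

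The scaling $(\rho,u)\mapsto(\rho,\lambda^\beta u)(\lambda^\alpha t,\lambda x)$ multiplies $\kappa$ by $\lambda^{2\beta}$, so we may assume $\kappa\gamma=1$. Put
$$\sigma=\int_1^\rho r^{\gamma-2}\,dr,\qquad \rho=1+h(\sigma),\qquad U=(\sigma,u).$$
Both $h$ and $h^{-1}$ are analytic near $0$. Fix $\delta_0$ so that Lemma 2 applies to them. Then $(\rho-1,u)\mapsto U$ is bi-Lipschitz between neighbourhoods of $0$ in $X^{s_*}$. In the new unknown, (1) reads

$$\partial_tU+LU+\mathcal N(U)=0,\qquad \mathcal N(U)=u\cdot\nabla U+Q(u,U),\tag{3}$$

where
$$LU=(\operatorname{div}u,\ \Lambda^\alpha u+\nabla\sigma),\qquad Q(v,U)=\big((\gamma-1)\sigma\operatorname{div}v,\ \ \Lambda^\alpha(v\,h(\sigma))-v\Lambda^\alpha h(\sigma)\big).$$

This computation is valid in both directions for elements of $Y_T$ that are small in $C_TX^{s_*}$. Indeed, either form of the first equation puts the space-time gradient of its unknown in $L^1_TB^{N/2-1}\subset L^1_{\rm loc}$, so the Sobolev chain rule applies.

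For the second equation we need the Leibniz rule for $\partial_t(fw)$, with $(f,w)=(\rho,u)$ or $(1/\rho,\rho u)$. By (2), Lemma 2 and the system assumed,
$$f-1\in C_TB^{N/2},\quad \partial_tf\in C_TB^{s_*-1},\quad w\in L^1_TB^{N/2},\quad \partial_tw\in L^1_TB^{s_*-1}.$$
The rule therefore follows from (2) by mollifying in time.

## 3. The majorant

Write $\xi=\zeta+\eta$. For a vector field $v$ and a function $W\ge0$, define
$$\Gamma(v,W)(\xi)=\int K(\zeta,\eta)\,|\hat v(\zeta)|\,W(\eta)\,d\eta,\qquad K(\zeta,\eta)=|\zeta|+|\zeta|^\alpha|\eta|^{-\beta}.$$
The inequality $(|\zeta|+|\eta|)^\beta\le|\zeta|^\beta+|\eta|^\beta$ and the mean value theorem give

$$|\zeta|\le K,\qquad |\zeta||\xi|^\beta\le K|\eta|^\beta,\qquad \big||\xi|^\alpha-|\eta|^\alpha\big|\le2K|\eta|^\beta .\tag{4}$$

The operator $\Gamma$ is a sum of two convolutions. Lemma 1, with exponents $(p-1,q)$ and $(p-\alpha,q+\beta)$, gives

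$$[\Gamma(v,W)]_{p+q-N/2-1}\le C_{p,q}\|v\|_p[W]_q\qquad(p\le N/2+1,\ \ q\le s_*,\ \ p+q>1).\tag{5}$$

**Lemma 3.** *Let $v\in B^{N/2}$ and $\|U\|_{X^{s_*}},\|U'\|_{X^{s_*}}\le\delta\le\delta_0$. For $s\ge s_*$,*

$$\|Q(v,U)\|_{X^s}+[\Gamma(v,U^\sharp)]_s\le C\delta\|v\|_{s+\alpha}+C_s\|v\|_{N/2+1}\|U\|_{X^s}.\tag{6}$$

*For $s\in\{s_*-1,s_*\}$ and $Z=U'-U$,*

$$\|Q(v,U')-Q(v,U)\|_{X^s}+[\Gamma(v,Z^\sharp)]_s\le C\|v\|_{N/2+1}\|Z\|_{X^s},\tag{7}$$

$$\|v\cdot\nabla U\|_{X^s}\le C\|v\|_{N/2}\|U\|_{X^{s+1}}.\tag{8}$$

*Finally,*

$$\|v\cdot\nabla U+Q(v,U)\|_{X^{s_*-1}}\le C\delta\|v\|_{N/2}.\tag{9}$$

*Proof.* The second component of $Q(v,U)$ has Fourier transform
$$\int(|\xi|^\alpha-|\eta|^\alpha)\,\hat v(\zeta)\,\widehat{h(\sigma)}(\eta)\,d\eta .$$
So (4) gives the pointwise bound
$$Q(v,U)^\sharp+\Gamma(v,U^\sharp)\le C\,\Gamma(v,W),\qquad W=U^\sharp+|\eta|^\beta\big|\widehat{h(\sigma)}\big| .$$
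By Lemma 2, $[W]_{s_*}\le C\delta$ and $[W]_s\le C_s\|U\|_{X^s}$ for $s\ge s_*$.

Let $\theta=s-s_*\ge0$, and choose $\lambda>0$ with $(1+\lambda)^\theta\le2$. Distinguishing $|\eta|\le\lambda|\zeta|$ from $|\eta|>\lambda|\zeta|$, we get $|\xi|^\theta\le2|\zeta|^\theta+C_s|\eta|^\theta$. Therefore
$$|\xi|^\theta\,\Gamma(v,W)\le2\,\Gamma(\Lambda^\theta v,W)+C_s\Gamma(v,|\eta|^\theta W).$$
Now (5) with $(p,q)=(N/2+1,s_*)$ gives (6), because $N/2+1+\theta=s+\alpha$.

For (7), the same pointwise bound holds for the difference, with $W$ replaced by
$$Z^\sharp+|\eta|^\beta\big|\widehat{h(\sigma')}-\widehat{h(\sigma)}\big| .$$
Apply (5) with $(p,q)=(N/2+1,s)$, and then Lemma 2.

Estimate (8) is (2) at levels $s$ and $s+\beta$. Estimate (9) follows from (8) and from (5) with $(p,q)=(N/2,s_*)$. ∎

## 4. The energy estimate

Define the Fourier multiplier
$$MU=\big(\sqrt2\,\sigma,\ \ u,\ \ u+\nabla\Lambda^{\alpha-2}\sigma\big).$$
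Then $cU^\sharp\le|\widehat{MU}|\le CU^\sharp$ pointwise. Let $\mathbb P=I+\nabla\Lambda^{-2}\operatorname{div}$ be the orthogonal projection onto divergence-free fields. We have
$$MLU=\big(\sqrt2\operatorname{div}u,\ \ \Lambda^\alpha u+\nabla\sigma,\ \ \Lambda^\alpha\mathbb Pu+\nabla\sigma\big).$$
Suppose $U\in L^2$ has bounded spectrum. In the $L^2$ product of $MLU$ and $MU$, the terms $2\langle\operatorname{div}u,\sigma\rangle$ and $2\langle\nabla\sigma,u\rangle$ cancel, and $\Lambda^\alpha\mathbb Pu$ is orthogonal to gradients. This leaves

$$\langle MLU,MU\rangle=\|\Lambda^{\alpha/2}U\|_{L^2}^2+\|\Lambda^{\alpha/2}\mathbb Pu\|_{L^2}^2 .\tag{10}$$

Let $J_n$ be the multiplier with symbol $\mathbf 1_{\{|\xi|\le n\}}$. Below, $J$ is either some $J_n$ or the identity. Set
$$\|U\|_{E^s_T}=\|U\|_{\widetilde L^\infty_TX^s}+\int_0^T\|u\|_{s+\alpha}\,dt .$$

**Proposition 4.** *Let $s\in\mathbb R$, $v\in L^1_T(B^{N/2}\cap B^{N/2+1})$ and $F\in L^1_TX^s$. Suppose that $U=JU\in C_T(X^{s_*}\cap X^s)$ solves*
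$$\partial_tU+LU+J(v\cdot\nabla U)=JF .$$
*Then*
$$\|U\|_{E^s_T}\le C\|U(0)\|_{X^s}+\int_0^T\Big(C\|F\|_{X^s}+C[\Gamma(v,U^\sharp)]_s+C_s\|v\|_{N/2+1}\|U\|_{X^s}\Big)dt .$$

*Proof.* **Localization.** Fix a smooth radial $\varphi$ with $0\le\varphi\le1$, equal to $1$ on $A_0$ and supported in $A_{-1}\cup A_0\cup A_1$. Put $m_j(\xi)=|\xi|^s\varphi(2^{-j}\xi)$. Then
$$\||\xi|^s\Phi\|_{L^2(A_j)}\le\|m_j\Phi\|_{L^2},\qquad \sum_j\|m_j\Phi\|_{L^2}\le3[\Phi]_s .$$
Let $U_j=(\sigma_j,u_j)=m_j(D)U$ and $V_j=MU_j$. These satisfy

$$\partial_tV_j+MLU_j+J(v\cdot\nabla V_j)=JR_j,\qquad R_j=m_j(D)MF-[m_j(D)M,\,v\cdot\nabla]U .\tag{11}$$

Put $r_j=\|R_j\|_{L^2}+\|\operatorname{div}v\|_{L^\infty}\|V_j\|_{L^2}$.

**The commutator.** Up to constant factors, the nonzero entries $m$ of the symbol of $m_j(D)M$ are of two kinds:

- $m=m_j$, of order $d=s$;
- $m=i\xi_k|\xi|^{\alpha-2}m_j$, of order $d=s+\beta$, acting only on $\sigma$.

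The Fourier transform of $[m(D),v\cdot\nabla]f$ is $\int(m(\xi)-m(\eta))\,i\eta\cdot\hat v(\zeta)\,\hat f(\eta)\,d\eta$, and
$$|m(\xi)-m(\eta)|\,|\eta|\le2|\zeta|\,|m(\xi)|+C_s|\zeta|\,|\eta|^d\,\mathbf 1_{\{2^{j-2}\le|\eta|\le2^{j+3}\}} .$$
For $|\eta|\le2|\zeta|$ this is the triangle inequality. For $|\eta|>2|\zeta|$ it is the mean value theorem, since the segment from $\eta$ to $\xi$ stays within distance $|\eta|/2$ of $\eta$.

By (4), the first term on the right contributes at most $Cm_j\Gamma(v,U^\sharp)$ pointwise. By Young's inequality, the second contributes in $L^2$ at most
$$C_s\big\||\zeta|\hat v\big\|_{L^1}\sum_{|l-j|\le2}\big\||\eta|^sU^\sharp\big\|_{L^2(A_l)} .$$
Summing over $j$,

$$\sum_jr_j\le C\|F\|_{X^s}+C[\Gamma(v,U^\sharp)]_s+C_s\|v\|_{N/2+1}\|U\|_{X^s}.\tag{12}$$

**Energy.** By (8), $v\cdot\nabla U\in L^1_TX^{s_*-1}$, so $V_j$ is absolutely continuous in time with values in $L^2$. Take the $L^2$ product of (11) with $V_j=JV_j$, and integrate the transport term by parts. By (10),
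$$\tfrac12\tfrac d{dt}\|V_j\|_{L^2}^2+c\nu_j\|V_j\|_{L^2}^2\le r_j\|V_j\|_{L^2},\qquad \nu_j=\min\{2^{j\alpha},2^{j(2-\alpha)}\}.$$
Here we used $\|V_j\|_{L^2}\le C(1+2^{j\beta})\|U_j\|_{L^2}$ and $\alpha-2\beta=2-\alpha$. Divide by $(\|V_j\|_{L^2}^2+\tau)^{1/2}$, integrate, and let $\tau\downarrow0$. This gives

$$\sup_{[0,T]}\|V_j\|_{L^2}+\nu_j\int_0^T\|V_j\|_{L^2}\,dt\le C\Big(\|V_j(0)\|_{L^2}+\int_0^Tr_j\,dt\Big).\tag{13}$$

The right side of (13) also bounds $2^{j\alpha}\int_0^T\|u_j\|_{L^2}\,dt$, after enlarging $C$. For $j\le0$ this is immediate, as $\nu_j=2^{j\alpha}$. For $j>0$, the product of the middle row of (11) with $u_j$ gives
$$\tfrac12\tfrac d{dt}\|u_j\|_{L^2}^2+c2^{j\alpha}\|u_j\|_{L^2}^2\le\big(r_j+\|\nabla\sigma_j\|_{L^2}\big)\|u_j\|_{L^2}.$$
Since $\|\nabla\sigma_j\|_{L^2}\le C2^{j(1-\beta)}\|V_j\|_{L^2}=C\nu_j\|V_j\|_{L^2}$, we integrate in the same way and use (13).

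Summing these bounds over $j$ and using (12) proves the proposition. ∎

## 5. Proof of the theorem

Fix $\delta\le\delta_0$ small enough for the two absorptions in Steps 1 and 2. The absorbed constants have the form $C\delta$, so $\delta$ does not depend on $s$.

### Step 1. Stability

Let $U=JU$ and $U'=JU'$ lie in $Y_T$, with $C_TX^{s_*}$ norms at most $\delta$. Suppose that
$$\partial_tU+LU+J\mathcal N(U)=0,\qquad \partial_tU'+LU'+J\mathcal N(U')=JG,$$
where $G\in L^1_TX^{s_*-1}$. Let $Z=U'-U$ and $z=u'-u$, and assume $Z(0)\in X^{s_*-1}$. We claim that

$$\|Z\|_{E_T^{s_*-1}}\le C\Big(\|Z(0)\|_{X^{s_*-1}}+\|G\|_{L^1_TX^{s_*-1}}\Big)\exp\Big(C\int_0^T\|u\|_{N/2+1}\,dt\Big).\tag{14}$$

By the equations and (9), every component of $\partial_tZ$ lies in $L^1_TB^{s_*-1}$. So every component of $Z$ lies in $C_T(B^{s_*-1}\cap B^{s_*})$, and hence $Z\in C_TX^{s_*-1}$. Also $z\in L^1_TB^{N/2}$.

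Write $\mathcal N(U')-\mathcal N(U)=u\cdot\nabla Z+S$, where
$$S=\big(z\cdot\nabla U'+Q(z,U')\big)+\big(Q(u,U')-Q(u,U)\big).$$
By (9) and (7),

$$\|S\|_{X^{s_*-1}}+[\Gamma(u,Z^\sharp)]_{s_*-1}\le C\delta\|z\|_{N/2}+C\|u\|_{N/2+1}\|Z\|_{X^{s_*-1}} .\tag{15}$$

Apply Proposition 4 to $Z$ on each interval $[0,t]$, with $s=s_*-1$, $v=u$ and $F=G-S$. Since $s+\alpha=N/2$, the finite term $C\delta\int_0^t\|z\|_{N/2}$ is absorbed by the left side. Gronwall's lemma gives (14).

### Step 2. Global approximate solutions

Let $U_0=(h^{-1}(\rho_0-1),u_0)$. By Lemma 2, $\|U_0\|_{X^{s_*}}\le C\varepsilon$, and $U_0\in X^s$ under the hypothesis of (c). For $n\ge1$ consider
$$\partial_tU^n+LU^n+J_n\mathcal N(U^n)=0,\qquad U^n(0)=J_nU_0 .$$

On the Banach space $J_nX^{s_*}$, the operator $L$ is bounded and $\|U\|_{X^s}\le n^{s-s_*}\|U\|_{X^{s_*}}$ for $s\ge s_*$. By (6)–(8), $J_n\mathcal N$ is Lipschitz on the ball of radius $\delta$ in this space. The Picard–Lindelöf theorem gives a solution, which continues as long as its norm stays at most $\delta/2$.

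For $s\ge s_*$, apply Proposition 4 with $v=u^n$ and $F=-Q(u^n,U^n)$, and use (6). Absorb the finite term $C\delta\int_0^t\|u^n\|_{s+\alpha}$ and apply Gronwall's lemma:
$$\|U^n\|_{E^s_t}\le C\|J_nU_0\|_{X^s}\,e^{C_sI(t)},\qquad I(t)=\int_0^t\|u^n\|_{N/2+1}\,dt' .$$
For $s=s_*$ this reads
$$I(t)\le\|U^n\|_{E_t^{s_*}}\le C\varepsilon e^{CI(t)}.$$
Choose $\varepsilon$ with $C\varepsilon e^C<\delta/2$. The continuous function $I$ starts at $0$ and cannot reach $1$, so $\|U^n\|_{E^{s_*}_t}<\delta/2$ throughout. Hence $U^n$ is global, and

$$\|U^n\|_{E^s_\infty}\le C_s\|J_nU_0\|_{X^s}\qquad\text{for all } s\ge s_* .\tag{16}$$

### Step 3. Convergence

Fix $T<\infty$ and let $G_n=(1-J_n)\mathcal N(U^n)$. By (8) and (6),
$$\|G_n\|_{X^{s_*-1}}\le\frac1n\|\mathcal N(U^n)\|_{X^{s_*}}\le\frac Cn\Big(\|u^n\|_{N/2}\|U^n\|_{X^{s_*+1}}+\|u^n\|_{N/2+1}\Big).$$
By (16) at level $s_*$, the sequence $u^n$ is bounded in $L^1_T(B^{N/2}\cap B^{N/2+1})$. By (16) at level $s_*+1$ and dominated convergence,
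$$\frac1n\sup_t\|U^n(t)\|_{X^{s_*+1}}\le C\big[\min\{1,|\xi|/n\}\,U_0^\sharp\big]_{s_*}\longrightarrow0 .$$
Thus $G_n\to0$ in $L^1_TX^{s_*-1}$.

For $m>n$, apply (14) with $J=J_m$, $U=U^m$, $U'=U^n$ and $G=G_n$. The initial difference has $X^{s_*-1}$ norm at most $n^{-1}\|U_0\|_{X^{s_*}}$. So $U^n-U^1$ is a Cauchy sequence in $E^{s_*-1}_T$. Consequently there is $U=(\sigma,u)$ with $U(0)=U_0$ and
$$\|U^n-U\|_{E_T^{s_*-1}}\to0\qquad\text{for every }T .$$

In particular, $\widehat{U^n}\to\hat U$ in $C_TL^2(A_j)$ for every $j$. Fatou's lemma and (16) give

$$\|U\|_{E^s_\infty}\le C_s\|U_0\|_{X^s}\quad(s\ge s_*),\qquad \|U\|_{E^{s_*}_\infty}\le\delta/2.\tag{17}$$

The dyadic pieces of $U$ are continuous in time. By (17), their sum converges in $X^{s_*}$ uniformly in $t$. Hence $U\in C_b([0,\infty);X^{s_*})$.

To pass to the limit in the equation, put $Z=U^n-U$ and write, as in Step 1,
$$J_n\mathcal N(U^n)-\mathcal N(U)=\operatorname{div}(Z\otimes u)-Z\operatorname{div}u+S-G_n .$$
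By (2) and (15), each of $Z\otimes u$, $Z\operatorname{div}u$ and $S$ tends to $0$ in $L^1_TX^{s_*-1}$, as does $G_n$. So $U$ solves (3).

### Step 4. Conclusion

Put $\rho=1+h(\sigma)$. By Section 2, $(\rho,u)$ solves (1). By Lemma 2 and (17), $(\rho-1,u)$ is continuous with values in $X^{s_*}$, with norm at most $C\varepsilon$. In particular $\rho\ge1/2$ for small $\varepsilon$. Together with the bound on $u$ in (17), this proves (a). Part (c) follows from (17) and the $\widetilde L^\infty$ form of Lemma 2.

For (b), let $(\rho',u')$ be any solution with the same data and $(\rho'-1,u')\in Y_T$. Let $[0,t_0]\subset[0,T]$ be the largest interval on which it equals $(\rho,u)$, and suppose $t_0<T$. By continuity, $\|(\rho'-1,u')\|_{X^{s_*}}\le2C\varepsilon$ on $[0,t_1]$ for some $t_1>t_0$.

For $\varepsilon$ small, the corresponding $U'$ then lies in $Y_{t_1}$, solves (3), and has $C_{t_1}X^{s_*}$ norm at most $\delta$. Estimate (14), with $J$ the identity and $G=0$, gives $U'=U$ on $[0,t_1]$. This contradicts the choice of $t_0$ and proves (b). ∎
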